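\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introproblem}{Problem}
\theoremstyle{definition}
\newtheorem*{examplenonumber}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Bishop--Phelps and Bollob\'as theorems on $C_0(L)$]{On the Bishop--Phelps and Bollob\'as theorems for spaces of continuous functions}
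\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A well-known problem on norm-attaining operators asks whether the pair of real spaces $(c_0,\ell_1)$ has the Bishop--Phelps--Bollob\'as property. We prove that it does not, although every operator between these spaces has a norm-attaining second adjoint. The property fails for every pair $(C_0(L),L_1(\mu))$ of infinite-dimensional real spaces. We then solve the Bishop--Phelps problem for multilinear forms and homogeneous polynomials of degree $N\geq3$ on $C_0(L)$, with $L$ metrizable. Over the complex field, the norm-attaining forms, or polynomials, are dense exactly when $L$ is compact or scattered. Over the real field, the norm-attaining forms are dense exactly when $L$ is scattered, or compact and totally disconnected, while polynomials always satisfy the Bishop--Phelps--Bollob\'as theorem. In particular, the norm-attaining trilinear forms on $C[0,1]$ are dense for complex scalars and are not dense for real scalars. The positive results come from a variational principle which contains a Grothendieck-type inequality for polynomials of every degree.
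\end{abstract}

\maketitle

\section{Introduction}

The Bishop--Phelps theorem \cite{BP} states that the norm-attaining functionals are dense in the dual of every Banach space. Bollob\'as \cite{Bollobas} showed that the approximation can be localized: a functional which almost attains its norm at a point is close to one which attains its norm at a nearby point. Neither statement extends to operators \cite{Lindenstrauss} or to bilinear forms \cite{AAP} on general Banach spaces, and much work has gone into deciding what remains true for the classical ones.

Norm attainment is easier to achieve in the bidual. The operators whose second adjoints attain their norms are always dense \cite{Lindenstrauss}. The corresponding statements for multilinear forms and homogeneous polynomials are due to Acosta, Garc\'ia and Maestre \cite{AGM} and to Falc\'o \cite{Falco}. For the classical sequence spaces no perturbation need be made at all in several cases. Dantas, Jung and Mart\'in \cite{DJM} recently proved that $T^{**}$ attains its norm for \emph{every} operator $T$ on real $c_0$ or on real $\ell_1$, and the same holds, by compactness, for every operator from $c_0$ into $\ell_1$. These results do not say where the norm is attained, or whether a small perturbation brings a norming point back into the space. For spaces of continuous functions, these two questions lead to the problems studied here.

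Following Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}, a pair $(X,Y)$ has the \emph{Bishop--Phelps--Bollob\'as property} (BPBp) if for every $\eps>0$ there is $\eta>0$ as follows. Whenever $T\in\mathcal L(X,Y)$ and $a\in X$ have norm one and $\|Ta\|>1-\eta$, there are $S\in\mathcal L(X,Y)$ and $b\in X$ with
\[
\|S\|=\|b\|=\|Sb\|=1,\qquad \|S-T\|<\eps,\qquad \|b-a\|<\eps .
\]

\begin{introproblem}\label{Q1}
Does the pair of real spaces $(c_0,\ell_1)$ have the BPBp?
\end{introproblem}

The pairs $(c_0,c_0)$, $(\ell_1,c_0)$ and $(\ell_1,\ell_1)$ have the BPBp \cite{AAGM}. So does $(c_0,Y)$ for uniformly convex $Y$, by a theorem of Kim \cite{Kim}. Acosta \cite{Acosta} proved that the \emph{complex} pair $(C_0(L),L_1(\mu))$ has the BPBp, and Kim, Lee and Mart\'in \cite{KLM} obtained the analogue for complex bilinear forms. In the real case, Acosta and D\'avila \cite{AD} proved that $(\ell_\infty^n,L_1(\mu))$ has the BPBp for each fixed $n$. We refer to \cite{AD} and to the survey \cite{DGMR} for the history of Problem~\ref{Q1}.

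\begin{introproblem}\label{Q2}
Let $N\geq3$. Are the norm-attaining $N$-linear forms on $C_0(L)$ dense? Are the norm-attaining $N$-homogeneous polynomials dense?
\end{introproblem}

The multilinear Bishop--Phelps problem was raised by Aron, Finet and Werner \cite{AFW}. On $L_1[0,1]$ it has a negative answer already for bilinear forms \cite{Choi}. On $C_0(L)$, Alaminos, Choi, Kim and Pay\'a \cite{ACKP} gave a positive answer for bilinear forms, using the weak compactness of the operators from $C_0(L)$ into its dual. That tool is not available in higher degrees. Positive answers were known for spaces such as $c_0$, where every form is a limit of forms of finite type (see \cite{CK,ACKP} and the survey \cite{AcostaSurvey}). To our knowledge, Problem~\ref{Q2} was open for $C[0,1]$ over either field.

We answer Problem~\ref{Q1} in the negative, and we answer Problem~\ref{Q2} for every metrizable $L$.

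\subsection{Main results and organization}
Section~\ref{sec:prelim} collects three standard facts.

\subsubsection{Operators from $c_0$ into $\ell_1$}
In Section~\ref{sec:operators} we show that the BPBp fails by a wide margin, even if the norm is allowed to be attained in the bidual.

\begin{introthm}[Theorem \ref{thm:operators}]\label{A}
Let $X=C_0(L)$ and $Y=L_1(\mu)$ be real and infinite-dimensional. For every $\eta>0$ there are a finite-rank operator $T\colon X\to Y$ of norm one and $a\in S_X$ such that $\|Ta\|>1-\eta$ and the following holds. If $\|S-T\|\leq1/2$ and $S^{**}$ attains its norm at $b\in S_{X^{**}}$, then $\|b-a\|\geq1$. In particular, the real pair $(c_0,\ell_1)$ fails the BPBp.
\end{introthm}

The proof rests on a finite matrix which acts as an $L_1$-contraction, up to a small additive error, and yet is far from every matrix whose entries have a moderate absolute sum (Lemma~\ref{lem:matrix}).

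\subsubsection{Multilinear forms and polynomials}
The same matrices give the negative half of our second result, proved in Section~\ref{sec:negative}.

\begin{introthm}[Corollary \ref{cor:dense} and Theorem \ref{thm:negative}]\label{B}
Let $L$ be a metrizable locally compact space and let $N\geq3$.
\begin{enumerate}[label=(\roman*)]
\item The norm-attaining $N$-linear forms on complex $C_0(L)$ are dense if and only if $L$ is compact or scattered. The same is true of $N$-homogeneous polynomials.
\item The norm-attaining $N$-linear forms on real $C_0(L)$ are dense if and only if $L$ is scattered, or compact and totally disconnected.
\end{enumerate}
The conditions are sufficient without the metrizability assumption.
\end{introthm}

Real polynomials behave differently, as we show in Section~\ref{sec:real}.

\begin{introthm}[Theorem \ref{thm:real}]\label{C}
For every $N\geq2$ and every locally compact $L$, the $N$-homogeneous polynomials on real $C_0(L)$ satisfy the Bishop--Phelps--Bollob\'as theorem, with a modulus independent of $L$.
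\end{introthm}

\begin{examplenonumber}
On real $C[0,1]$, the norm-attaining homogeneous polynomials of each degree are dense, while the norm-attaining trilinear forms are not. On complex $C(\mathbb T)$ both classes are dense in every degree, and on its hyperplane $C_0(\R)$ neither is dense in degree three.
\end{examplenonumber}

\subsubsection{A variational principle}
The positive results for non-scattered spaces derive from the following theorem of Section~\ref{sec:unimodular}. It turns an almost maximum at an extreme point of the ball into an exact one, without moving the point.

\begin{introthm}[Theorem \ref{thm:variational}]\label{D}
Let $F$ be a real polynomial of degree at most $N$ on real or complex $C(K)$, with $\|F\|\leq1$. If $|a|\equiv1$ and $F(a)\geq\sup_{B_{C(K)}}F-\delta$, then there is a measure $\nu$ with $\|\nu\|\leq C_N\sqrt\delta$ such that $F+\re\nu$ attains its maximum over $B_{C(K)}$ at $a$.
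\end{introthm}

One consequence (Corollary~\ref{cor:grothendieck}) is that each $N$-homogeneous polynomial $P$ on real $C(K)$, $N\geq2$, admits a probability measure $\mu$ with
\[
|P(x)|\leq C_N\|P\|\,\|x\|^{N-2}\int x^2\,d\mu\qquad(x\in C(K)).
\]
For $N=2$ this is Grothendieck's theorem. A related multilinear inequality is due to Blei \cite{Blei}. For real $\ell_\infty^n$, and without the factor $\sqrt\delta$, Theorem~\ref{D} is close to known bounds for the fractional block sensitivity of bounded polynomials \cite{ABK,LZ}.

\subsection{Further notation}
We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. The letters $K$ and $L$ denote compact and locally compact Hausdorff spaces. Measures on them are regular, and $\nu(x)=\int x\,d\nu$. Functions are \emph{disjoint} if their pairwise products vanish, and $a\in C(K)$ is \emph{unimodular} if $|a|\equiv1$.

Polynomials and multilinear forms are continuous and scalar-valued. They carry the supremum norm over the unit ball, or over the product of unit balls, and they \emph{attain their norm} if this supremum is a maximum. A \emph{real polynomial} on a complex space is a real-valued polynomial on the underlying real space, and real multilinear forms are understood in the same way. The $r$-th derivative of $F$ at $x$ is $D^rF(x)$. The symbol $C_N$ denotes a constant which depends only on $N$ and may change from line to line.

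\section{General facts}\label{sec:prelim}

We use Markov's inequality: a polynomial $f$ of degree at most $N$ in one variable satisfies $\max_{[-r,r]}|f'|\leq N^2r^{-1}\max_{[-r,r]}|f|$. Together with the polarization formula, it gives the first fact.

\begin{fact}\label{fact:derivatives}
If $F$ is a polynomial of degree at most $N$ on a Banach space, then $\|D^rF(x)\|\leq C_N\|F\|$ for $0\leq r\leq N$ and $\|x\|\leq4$.
\end{fact}

\begin{fact}\label{fact:diagonal}
Let $A$ be an $r$-linear form on $C_0(L)$. If the finitely many functions $v_i^l$ satisfy $\sum_l|v_i^l|\leq1$ for $i=1,\dots,r$, then $\sum_l|A(v_1^l,\dots,v_r^l)|\leq\|A\|$. This also holds for real forms on a complex space.
\end{fact}

\begin{proof}
Fix scalars $|\theta_l|\leq1$, which are taken real for a real form. Let $\epsilon_i^l$, $i<r$, be independent random signs and put $\epsilon_r^l=\theta_l\prod_{i<r}\epsilon_i^l$. Then $x_i=\sum_l\epsilon_i^lv_i^l$ lies in the unit ball, and $\E A(x_1,\dots,x_r)=\sum_l\theta_lA(v_1^l,\dots,v_r^l)$.
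\end{proof}

For finite real or complex matrices of the same size, put
\[
\langle R,M\rangle=\sum_{j,\omega}R_{j\omega}M_{j\omega},\qquad
\|R\|_\square=\max\Big\{\Big|\sum_{j,\omega}R_{j\omega}s_jt_\omega\Big|\colon s_j,t_\omega\in[-1,1]\Big\}.
\]
We call $M$ a \emph{correlation matrix} if $M_{j\omega}=u_j\cdot v_\omega$ for unit vectors $u_j,v_\omega$ in a real Hilbert space. The next fact is Grothendieck's inequality with Krivine's bound (see \cite{Pisier}). For complex $R$, apply it to $\re(e^{it}R)$.

\begin{fact}\label{fact:grothendieck}
There is a constant $K_G<2$ such that $|\langle R,M\rangle|\leq K_G\|R\|_\square$ for every matrix $R$ and every correlation matrix $M$.
\end{fact}

\section{Operators from \texorpdfstring{$c_0$}{c0} into \texorpdfstring{$\ell_1$}{l1}}\label{sec:operators}

In this section all spaces are real. Our aim is the following theorem.

\begin{theorem}\label{thm:operators}
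Let $X=C_0(L)$ and $Y=L_1(\mu)$ be infinite-dimensional, and let $\eta>0$. There are a finite-rank $T\in\mathcal L(X,Y)$ and $a\in S_X$, with $\|T\|=1$ and $\|Ta\|>1-\eta$, such that no $S\in\mathcal L(X,Y)$ with $\|S-T\|\leq1/2$ has a second adjoint attaining its norm at a point $b\in S_{X^{**}}$ with $\|b-a\|<1$.
\end{theorem}

\subsection{A finite-dimensional construction}
We truncate a convolution operator on the discrete cube to low degrees and evaluate it at a sparse random set of points. The sampling step is Schechtman's empirical method \cite{Schechtman}.

\begin{lemma}\label{lem:matrix}
Let $0<\delta<1$. There are a finite set $\Omega$ with $|\Omega|\geq1/\delta$, an integer $m$, and real matrices $W$ and $M$ indexed by $\{1,\dots,m\}\times\Omega$ with the following properties, where $\sigma$ is the uniform probability on $\Omega$.
\begin{enumerate}[label=(\alph*)]
\item $W\one=0$, and $\|Wf\|_{\ell_1^m}\leq\int|f|\,d\sigma+\delta\|f\|_\infty$ for every $f\in\R^\Omega$.
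\item $M$ is a correlation matrix and $|M_{j\omega}|\leq\delta$ for all $j,\omega$.
\item $\langle W,M\rangle\geq1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=1-\delta/3$ and choose $\ell\in\mathbb N$ with $\rho^\ell\leq\delta/2$. Let $n$ be large, and give $\{-1,1\}^n$ its uniform probability $\mathbb P$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\mathbb P$. For $|r|\leq1$, let $H_r$ be convolution with the probability density $\prod_{l=1}^n(1+r\omega(l))$. It multiplies each Walsh function of degree $k$ by $r^k$. The operator $H=(H_\rho-H_{-\rho})/2$ is a contraction on $L_1$ and on $L_2$, and it annihilates even functions. Let $\Pi$ be the orthogonal projection onto the span $E$ of the Walsh functions of degree at most $\ell$. Since $\|(\id-\Pi)Hf\|_2\leq\rho^\ell\|f\|_2$,
\begin{equation}\label{eq:truncation}
\|\Pi Hf\|_1\leq\|f\|_1+\tfrac\delta2\|f\|_2 .
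\end{equation}

Let $d=\dim E$ and $m=d^3$. Then $n\leq d\leq(n+1)^\ell$, and $\|p\|_\infty\leq\sqrt d\,\|p\|_2$ for $p\in E$. We claim that, for large $n$, there are $\xi_1,\dots,\xi_m\in\{-1,1\}^n$ such that
\begin{equation}\label{eq:sampling}
\frac1m\sum_{j=1}^m|p(\xi_j)|\leq\|p\|_1+\tfrac\delta2\|p\|_2\qquad(p\in E).
\end{equation}
Choose the points independently according to $\mathbb P$. For fixed $p$ with $\|p\|_2=1$, Hoeffding's inequality shows that the left side exceeds $\|p\|_1+\delta/4$ with probability at most $e^{-\delta^2d^2/8}$. The $L_2$-sphere of $E$ has a $\delta/(8\sqrt d)$-net with at most $(24\sqrt d/\delta)^d$ elements. For large $d$, some choice of the points therefore works for all elements of the net. Passing from the net to the sphere changes each of $\frac1m\sum_j|p(\xi_j)|$ and $\|p\|_1$ by at most $\delta/8$. This proves the claim.

Define $\widetilde Wf=\big(\frac1m(\Pi Hf)(\xi_j)\big)_{j=1}^m$. By \eqref{eq:truncation} and \eqref{eq:sampling},
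\begin{equation}\label{eq:Wtilde}
\|\widetilde Wf\|_{\ell_1^m}\leq\|f\|_1+\delta\|f\|_2 .
\end{equation}
Let
\[
\Omega=\{\omega\in\{-1,1\}^n\colon |\xi_j\cdot\omega|\leq\delta n\text{ for all }j\},\qquad M_{j\omega}=\frac{\xi_j\cdot\omega}{n}.
\]
Then (b) holds. We have $\mathbb P(\Omega^c)\leq2me^{-\delta^2n/2}$, and $m$ is bounded by a polynomial in $n$. So we may fix $n$ with $\mathbb P(\Omega^c)\leq\delta/9$ and $|\Omega|\geq1/\delta$. Let $W$ be the restriction of $\widetilde W$ to the functions vanishing outside $\Omega$. Since $\one_\Omega$ is even, (a) follows from \eqref{eq:Wtilde}.

Finally, let $r_l(\omega)=\omega(l)$. Then $(\widetilde Wr_l)_j=\rho\,\xi_j(l)/m$, and \eqref{eq:Wtilde} gives $\|\widetilde W(r_l\one_{\Omega^c})\|_{\ell_1^m}\leq\delta/9+\delta/3$. Hence
\[
\langle W,M\rangle=\frac1n\sum_{l=1}^n\sum_{j=1}^m\xi_j(l)\,\big(\widetilde W(r_l\one_\Omega)\big)_j\geq\rho-\frac{4\delta}9\geq1-\delta.\qedhere
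\]
\end{proof}

\subsection{The target space \texorpdfstring{$L_1(\mu)$}{L1}}
Attaining the norm inside a face of the ball is a strong restriction on an operator into $L_1(\mu)$.

\begin{lemma}\label{lem:face}
Let $S\colon C_0(L)\to L_1(\mu)$ attain its norm at $b$. Let $g_1,\dots,g_m\in C_0(L)$ be disjoint, with $0\leq g_j\leq1$. Suppose that $|b|\leq r<1$ wherever some $g_j$ is nonzero. Then $\sum_j\|Sg_j\|\leq\|S\|$.
\end{lemma}

\begin{proof}
For $u\in[-1,1]^m$, the function $x_u=b(1-\sum_jg_j)+\sum_ju_jg_j$ lies in the unit ball, and so does $b-\frac{1-r}2(x_u-b)$. As $b$ is a proper convex combination of these two functions, $\|Sx_u\|=\|S\|$. Therefore
\[
2\|Sx_0\|=\|Sx_u\|+\|Sx_{-u}\|=2\int\max\Big\{|Sx_0|,\Big|\sum_ju_jSg_j\Big|\Big\}\,d\mu ,
\]
so $|\sum_ju_jSg_j|\leq|Sx_0|$ almost everywhere. Taking the maximum over $u\in\{-1,1\}^m$ gives $\sum_j|Sg_j|\leq|Sx_0|$, and we integrate.
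\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operators}]
Apply Lemma~\ref{lem:matrix} with a small $\delta$. Choose $t_0,\dots,t_m\in L$ and disjoint $g_0,\dots,g_m\in X$ with $0\leq g_j\leq1=g_j(t_j)$. Using disjoint sets of finite positive measure, choose an isometry $\iota\colon\ell_1(\Omega)\to Y$ and a contraction $\pi\colon Y\to\ell_1(\Omega)$ with $\pi\iota=\id$. Regard $\sigma$ and the rows $W_1,\dots,W_m$ of $W$ as elements of $\ell_1(\Omega)$, and put
\[
T_0x=\iota\Big(x(t_0)\,\sigma+\sum_{j=1}^mx(t_j)\,W_j\Big)\qquad(x\in X).
\]
By duality, $\|T_0\|$ is the maximum of $\sigma(f)+\|Wf\|_{\ell_1^m}$ over $f\in[-1,1]^\Omega$. For such $f$, property (a) gives
\begin{equation}\label{eq:realuse}
\|Wf\|_{\ell_1^m}=\|W(\one-f)\|_{\ell_1^m}\leq1-\sigma(f)+2\delta .
\end{equation}
Thus $\|T_0g_0\|=1\leq\|T_0\|\leq1+2\delta$. Set $T=T_0/\|T_0\|$ and $a=g_0$. Then $\|Ta\|>1-\eta$ if $\delta$ is small.

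Suppose that $\|S-T\|\leq1/2$ and that $S^{**}$ attains its norm at $b$, with $\|b-a\|<1$. The space $X^{**}$ is a $C(K)$-space containing $X$ as a sublattice, and $Y^{**}$ is an $L_1$-space. Since $a$ is disjoint from $g_1,\dots,g_m$, Lemma~\ref{lem:face} applies to $S^{**}$ with $r=\|b-a\|$. It yields $\sum_{j\geq1}\|Sg_j\|\leq3/2$.

For $U\in\mathcal L(X,Y)$, let $R(U)$ be the matrix with rows $\pi Ug_1,\dots,\pi Ug_m$. Then $\|R(U)\|_\square\leq\|U\|$ and $R(T_0)=W$. By (b), $|\langle R(S),M\rangle|\leq3\delta/2$. By (c) and Fact~\ref{fact:grothendieck},
\[
\frac{1-\delta}{1+2\delta}\leq\langle R(T),M\rangle=\langle R(T-S),M\rangle+\langle R(S),M\rangle\leq\frac{K_G}2+\frac{3\delta}2 .
\]
This is false for small $\delta$, because $K_G<2$.
\end{proof}

The choice $Y=C_0(L')^*$ shows that the theorem of \cite{KLM} has no real counterpart. Indeed, if a bilinear form attains its norm at $(b,b')$, then the associated operator attains its norm at $b$.

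\begin{corollary}
Let $L$ and $L'$ be infinite. For every $\eta>0$ there are a real bilinear form $A$ on $C_0(L)\times C_0(L')$ and unit vectors $a,a'$, with $\|A\|=1$ and $A(a,a')>1-\eta$, such that no form within distance $1/2$ of $A$ attains its norm at a pair $(b,b')$ with $\|b-a\|<1$.
\end{corollary}

\begin{remark}
Estimate \eqref{eq:realuse} uses the identity $|1-f|=1-f$, which is special to real scalars. This explains the contrast with \cite{Acosta}.
\end{remark}

\section{Norm attainment at unimodular functions}\label{sec:unimodular}

The point $a$ in Theorem~\ref{thm:operators} lies in the middle of a large face. We now show that nothing of this kind happens at extreme points, in any degree. The scalars may be real or complex.

\subsection{The variational principle}

\begin{theorem}\label{thm:variational}
Let $X=C(K)$, and let $F$ be a real polynomial on $X$ of degree at most $N$ with $\|F\|\leq1$. Let $a$ be unimodular and suppose that $F(a)\geq\sup_{B_X}F-\delta$. Then there is $\nu\in X^*$ with $\|\nu\|\leq C_N\sqrt\delta$ and
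\[
F(x)\leq F(a)+\re\nu(a-x)\qquad(x\in B_X).
\]
\end{theorem}

We first prove a qualitative continuity statement by a random disjointification. A semigroup argument will then make it quantitative. All random variables below take countably many values.

For $\eta>0$, let $\beta_N(\eta)$ be the supremum of $\E|A(u_1,\dots,u_r)|$ over all spaces $X=C(K)$, all $1\leq r\leq N$, all real $r$-linear forms $A$ on $X$ with $\|A\|\leq1$, and all random tuples $(u_1,\dots,u_r)$ in $B_X$ such that $\E|u_i(t)|\leq\eta$ for every $i$ and every $t\in K$. The entries of the tuple need not be independent.

\begin{lemma}\label{lem:continuity}
For every $N$, we have $\beta_N(\eta)\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
A real functional on $X$ is the real part of a measure of the same norm, so $\beta_1(\eta)\leq\eta$. We proceed by induction. Let $r=N\geq2$, and let $A$ and $u=(u_1,\dots,u_N)$ be as in the definition. Take independent copies $u^1,\dots,u^m$ of $u$, and put
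\[
h_i^l=\prod_{k<l}(1-|u_i^k|),\qquad v_i^l=h_i^lu_i^l,\qquad \varphi_l=A(\,\cdot\,,v_2^l,\dots,v_N^l).
\]
Since $|v_i^l|=h_i^l-h_i^{l+1}$, we have $\sum_l|v_i^l|\leq1$. Fact~\ref{fact:diagonal} gives $\|\sum_l\epsilon_l\varphi_l\|\leq1$ for all signs $\epsilon_l$. Write $\varphi_l(x)=\re\int xf_l\,d\lambda$ with a common positive measure $\lambda$. Averaging over the signs and using Khintchine's inequality, we get
\begin{equation}\label{eq:khintchine}
\sum_{l=1}^m\|\varphi_l\|\leq\sqrt m\int\Big(\sum_l|f_l|^2\Big)^{1/2}d\lambda\leq\sqrt{3m}.
\end{equation}

Next, the tuple $(1-h_i^l)_i$ is independent of $u^l$, its entries take values in $[0,1]$, and $\E(1-h_i^l)\leq m\eta$ pointwise. Substituting $v_i^l=u_i^l-u_i^l(1-h_i^l)$, we expand $\varphi_l(u_1^l)-A(u^l)$ into $2^{N-1}-1$ terms. For fixed $u^l$, each term is a form of norm at most one in at least one and at most $N-1$ of the functions $1-h_i^l$. Hence
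\[
\E|A(u^l)|\leq\E\|\varphi_l\|+2^{N-1}\beta_{N-1}(m\eta).
\]
Averaging over $l$ and using \eqref{eq:khintchine}, we obtain $\beta_N(\eta)\leq\sqrt{3/m}+2^{N-1}\beta_{N-1}(m\eta)$. Let $\eta\to0$ and then $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:semigroup}
Let $F$ and $\delta$ be as in Theorem~\ref{thm:variational}, with $a=\one$. For all finite families $x_k\in B_X$ and $c_k\geq0$,
\[
\sum_kc_k\big(F(x_k)-F(\one)\big)\leq C_N\sqrt\delta\,\Big\|\sum_kc_k(\one-x_k)\Big\| .
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the Banach space of real polynomials on $X$ of degree at most $N$. For $z\in B_X$, define a contraction $U_z$ on $\mathcal P$ by $(U_zG)(y)=G(zy)$. With $u=(z-\one)/2$, Taylor's formula reads
\[
G(zy)-G(y)=\sum_{r=1}^N\frac{2^r}{r!}D^rG(y)(yu,\dots,yu).
\]
By Fact~\ref{fact:derivatives} and Lemma~\ref{lem:continuity}, there is $\eta_N>0$, depending only on $N$, such that for every random $z\in B_X$,
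\begin{equation}\label{eq:half}
\E|\one-z|\leq\eta_N\text{ on }K\quad\Longrightarrow\quad\|\E U_z-\id\|\leq\tfrac12 .
\end{equation}

Put $g=\sum_kc_k(\one-x_k)$ and $\Lambda=\sum_kc_k(U_{x_k}-\id)$. For $t\geq0$, let $z_t=\prod_kx_k^{n_k}$, where the $n_k$ are independent Poisson variables with means $tc_k$. Since $U_zU_{z'}=U_{zz'}$, we have
\[
e^{t\Lambda}=\E U_{z_t}\qquad\text{and}\qquad\E z_t=e^{-tg}.
\]
In particular $\|e^{t\Lambda}\|\leq1$. As $|z_t|\leq1$ and $\re g\geq0$,
\[
\E|\one-z_t|^2\leq2\re(\one-e^{-tg})\leq2t\|g\| .
\]
Let $s>0$ satisfy $2s\|g\|\leq\eta_N^2$. By \eqref{eq:half}, $\|e^{t\Lambda}-\id\|\leq1/2$ for $0\leq t\leq s$. Thus $J=\frac1s\int_0^se^{t\Lambda}dt$ is invertible, with $\|J^{-1}\|\leq2$. From $s\Lambda J=e^{s\Lambda}-\id$ we get $\|\Lambda\|\leq1/s$. Consequently $\|\Lambda\|\leq2\|g\|/\eta_N^2$.

The function $\Phi(t)=(e^{t\Lambda}F)(\one)=\E F(z_t)$ satisfies $\Phi(t)\leq\Phi(0)+\delta$ and $|\Phi''(t)|\leq\|\Lambda\|^2$ for $t\geq0$. Hence $\Phi'(0)\leq\delta/t+t\|\Lambda\|^2/2$ for every $t>0$, which gives $\Phi'(0)\leq\sqrt{2\delta}\,\|\Lambda\|$. Since $\Phi'(0)=\sum_kc_k(F(x_k)-F(\one))$, the lemma follows.
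\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variational}]
Multiplication by $a$ is a surjective isometry, so we may assume that $a=\one$. Let $\gamma=C_N\sqrt\delta$ be the constant in Lemma~\ref{lem:semigroup}, and define
\[
p(y)=\inf\Big\{\gamma\Big\|y+\sum_kc_k(\one-x_k)\Big\|-\sum_kc_k\big(F(x_k)-F(\one)\big)\Big\},
\]
the infimum being over all finite families $x_k\in B_X$, $c_k\geq0$. By the lemma, $|p(y)|\leq\gamma\|y\|$, and $p$ is sublinear. The Hahn--Banach theorem provides $\nu\in X^*$ with $\re\nu\leq p$. Then $\|\nu\|\leq\gamma$, and $\re\nu(x-\one)\leq p(x-\one)\leq F(\one)-F(x)$ for $x\in B_X$.
\end{proof}

\begin{corollary}\label{cor:grothendieck}
Let $R$ be a polynomial of degree at most $N$ on real $C(K)$, with $R(0)=0$ and $DR(0)=0$. There is a positive measure $\mu$ with $\|\mu\|\leq C_N\|R\|$ such that $|R(w)|\leq\int w^2\,d\mu$ whenever $\|w\|\leq1$.
\end{corollary}

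\begin{proof}
Assume that $\|R\|=1$. Apply Theorem~\ref{thm:variational} on complex $C(K)$ to $F(z)=R(\im z)$, with $a=\one$ and $\delta=1$. Evaluating at $z=\sqrt{1-w^2}+iw$, we obtain real measures $\nu_1,\nu_2$ of norm at most $C_N$ such that
\[
R(w)\leq\nu_1\big(\one-\sqrt{1-w^2}\big)+\nu_2(w)\qquad(\|w\|\leq1).
\]
Replacing $w$ by $tw$ and letting $t\to0$ from both sides shows that $\nu_2=0$. Hence $R(w)\leq\int w^2\,d|\nu_1|$. Repeat the argument for $-R$ and add the two measures.
\end{proof}

\subsection{Multilinear forms and complex polynomials}
We say that a polynomial on $C(K_1)\oplus_\infty\dots\oplus_\infty C(K_r)$ has \emph{type} $(N_1,\dots,N_r)$ if it is homogeneous of degree $N_i\geq1$ in the $i$-th variable for each $i$. Multilinear forms have type $(1,\dots,1)$, and homogeneous polynomials correspond to $r=1$. The linear perturbation of Theorem~\ref{thm:variational} can be replaced by one which preserves the type.

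\begin{theorem}\label{thm:unimodular}
Let $P$ have type $(N_1,\dots,N_r)$, with $N=\sum_iN_i\geq2$ and $\|P\|=1$. Let $a$ be a tuple of unimodular functions with $|P(a)|\geq1-\delta$, where $0<\delta<1$. Then there is $Q$ of the same type such that $|Q(a)|=\|Q\|$ and $\|Q-P\|\leq C_N\sqrt\delta$.
\end{theorem}

\begin{proof}
We may assume that $a=\one$ and $P(\one)\geq1-\delta$. Theorem~\ref{thm:variational}, applied on the disjoint union of the $K_i$, gives measures $\nu_i$ of norm at most $\gamma=C_N\sqrt\delta$ such that, on the unit ball,
\begin{equation}\label{eq:domination}
\re P(x)\leq P(\one)+\re\sum_i\nu_i(\one-x_i).
\end{equation}
Each $\nu_i(\one)$ is real. In the complex case this follows by taking $x_i=e^{it}\one$ and $x_j=\one$ for $j\neq i$, and comparing derivatives at $t=0$.

Choose probability measures $\mu_i$ with $|\nu_i|\leq\gamma\mu_i$. Write $s_i=\mu_i(x_i)$, let $q=\prod_is_i^{N_i}$, and let $q_i$ be the monomial obtained from $q$ by deleting one factor $s_i$. With $\kappa=3N^2\gamma+\delta$, define
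\[
Q(x)=P(x)+\sum_iq_i\,\nu_i(x_i-s_i\one)+\kappa q .
\]
This polynomial has the type of $P$, and $Q(\one)=P(\one)+\kappa$. For $x$ in the unit ball, the Cauchy--Schwarz inequality gives $|\nu_i(x_i-s_i\one)|\leq\gamma(1-|s_i|^2)^{1/2}$. In particular, $\|Q-P\|\leq N\gamma+\kappa$.

Put $d=\max_i(1-\re s_i)$. Both $1-|s_i|^2$ and $|1-s_i|^2$ are at most $2d$. Hence $|q_i-1|\leq N\sqrt{2d}$, and \eqref{eq:domination} yields
\begin{align*}
\re Q(x)&\leq P(\one)+\sum_i\nu_i(\one)(1-\re s_i)+\sum_i|q_i-1|\,|\nu_i(x_i-s_i\one)|+\kappa\re q\\
&\leq P(\one)+\kappa(d+\re q).
\end{align*}
Suppose that $s_i=|s_i|e^{it}$ for all $i$, with a common $|t|\leq\pi/N$. Then $\cos Nt\leq\cos t$ and $\cos t\geq0$, so $\re q\leq\min_i\re s_i=1-d$. Thus $\re Q(x)\leq Q(\one)$ for such $x$.

Now take any $x$ in the unit ball. Multiplying its entries by scalars of modulus one, which does not change $|Q(x)|$, we arrange that all $s_i\geq0$. In the complex case, we then multiply all entries by $e^{it}$, with $|t|\leq\pi/N$ chosen so that $Q(x)\geq0$. It follows that $|Q(x)|\leq Q(\one)$. In the real case we have $Q(x)\leq Q(\one)$, and also $-Q(x)\leq1+N\gamma\leq Q(\one)$.
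\end{proof}

We obtain the positive half of Theorem~\ref{B}. The scattered case is a standard argument, included for completeness.

\begin{corollary}\label{cor:dense}
Let $N\geq2$. The norm-attaining $N$-linear forms on $C_0(L)$ are dense in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $L$ is compact and the scalars are complex;
\item $L$ is compact and totally disconnected, and the scalars are real;
\item $L$ is scattered.
\end{enumerate}
In cases (a) and (c), the norm-attaining $N$-homogeneous polynomials are dense as well.
\end{corollary}

\begin{proof}
For (a) and (b), by Theorem~\ref{thm:unimodular}, it suffices to show that the norm can be computed on unimodular functions. In case (b), these functions generate the unit ball as a closed convex set. In case (a) we use the M\"obius maps of \cite{Harris}. For $\|x\|<1$, the map $\zeta\mapsto(\zeta+x)/(1+\zeta\overline x)$ is holomorphic near the closed unit disc, equals $x$ at $0$, and has unimodular boundary values. The maximum principle gives the claim, for forms and for polynomials.

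In case (c), the space $X=C_0(L)$ does not contain $\ell_1$, and $X^*=\ell_1(L)$. Suppose that the space $Y$ of $(N-1)$-linear forms on $X$ is the injective tensor power of $\ell_1(L)$. Then $Y$ has the Schur property, since injective tensor products preserve it \cite{Lust}. By Rosenthal's theorem, every operator from $X$ into $Y$ is compact, and it is approximable because $X^*$ has the approximation property. By induction, every multilinear form on $X$ is a limit of forms which depend on finitely many point evaluations. The same follows for polynomials. Such forms and polynomials attain their norms.
\end{proof}

\section{The Bishop--Phelps--Bollob\'as theorem for real polynomials}\label{sec:real}

A real polynomial need not be normed by unimodular functions. On the other hand, it can be perturbed by a concave quadratic term, and this makes it possible to treat every point of the sphere.

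\begin{theorem}\label{thm:real}
For $N\geq2$ and $\eps>0$ there is $\eta>0$ with the following property. Let $X$ be any real space $C_0(L)$, let $P$ be an $N$-homogeneous polynomial on $X$ with $\|P\|=1$, and let $a\in S_X$ satisfy $|P(a)|>1-\eta$. Then there are an $N$-homogeneous polynomial $Q$ and $b\in S_X$ such that
\[
|Q(b)|=\|Q\|=1,\qquad\|Q-P\|<\eps,\qquad\|b-a\|<\eps .
\]
\end{theorem}

We will lift real functions to unimodular ones by means of $\psi(s)=\sqrt{1-s^2}$. For $|s|<1$ and $|t|\leq1$, we have $|\psi(t)-\psi(s)|\leq2|t-s|/\psi(s)$, and therefore
\begin{equation}\label{eq:psi}
0\leq\psi(s)-\psi(t)-\frac{s(t-s)}{\psi(s)}=\frac{(t-s)^2+(\psi(t)-\psi(s))^2}{2\psi(s)}\leq\frac{3(t-s)^2}{\psi(s)^3}.
\end{equation}
We write $[s]_r=\max\{-r,\min\{s,r\}\}$ for truncation at level $r$.

\begin{proof}[Proof of Theorem \ref{thm:real}]
First let $L=K$ be compact. Fix $0<\tau<1/4$, and put
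\[
n=\lceil\tau^{-2}\rceil,\qquad\theta_k=\tau^{8^k},\qquad\eta=\theta_n .
\]
We may assume that $P(a)>1-\eta$. We will find $Q$ attaining its norm at $b$, with $\|Q-P\|\leq C_N\tau$ and $\|b-a\|\leq\tau$. It then remains to normalize $Q$ and to take $\tau$ small.

\smallskip
\noindent\underline{Step 1}: \emph{Choice of the point.} Let $R(w)=P(a+w)-P(a)-DP(a)w$. By Fact~\ref{fact:derivatives} and Corollary~\ref{cor:grothendieck}, applied to $R(3\,\cdot)$, there is a positive measure $\mu$ such that
\begin{equation}\label{eq:mu}
\|\mu\|\leq C_N,\qquad|DP(a)|\leq\mu,\qquad|R(w)|\leq\int w^2\,d\mu\quad(\|w\|\leq3).
\end{equation}
No point lies in more than two of the sets $U_k=\{\theta_{k+1}/2<1-|a|<2\theta_k\}$, $0\leq k<n$. Fix $k$ such that $U=U_k$ satisfies $\mu(U)\leq C_N\tau^2$. Put $\theta=\theta_k$, and split $K$ into
\[
K_1=\{1-|a|\leq\theta^8\},\qquad K_2=\{\theta^8<1-|a|<\theta\},\qquad K_3=\{1-|a|\geq\theta\}.
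\]
Let $b=[a/(1-\theta^8)]_1$. Then $\|b\|=1$ and $\|b-a\|\leq\theta^8$. The zero set of $\psi(b)$ is $K_1$, and on $K_3$ we have $\psi(b)^2\geq1-|b|\geq\theta^2$. Choose a continuous $h\colon K\to[0,1]$ which equals $1$ on $K_2$ and vanishes outside $U$.

Set $\widetilde P(x)=P(x+a-b)$. Then $\|\widetilde P-P\|\leq C_N\theta^8$ and $\widetilde P(b)>1-\theta^8$. Apply Theorem~\ref{thm:variational} on complex $C(K)$ to a multiple of $z\mapsto\widetilde P(\re z)$, at the unimodular function $b+i\psi(b)$. We obtain real measures $\nu_1,\nu_2$ of norm at most $C_N\theta^4$ such that
\begin{equation}\label{eq:lift}
\widetilde P(x)-\widetilde P(b)\leq\nu_1(b-x)+\nu_2(\psi(b)-y)
\end{equation}
for all real continuous $x,y$ with $x^2+y^2\leq1$. Taking $y=\psi(x)\min\{1,j\psi(b)\}$ and letting $j\to\infty$, we see that \eqref{eq:lift} also holds for $y=\psi(x)\one_{K\setminus K_1}$.

\smallskip
\noindent\underline{Step 2}: \emph{A small quadratic majorant.} We claim that there are measures $\nu$ and $\lambda$, with $\|\nu\|+\|\lambda\|\leq C_N\tau$, such that
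\begin{equation}\label{eq:majorant}
\widetilde P(x)\leq\widetilde P(b)+\nu(x-b)+\int(x-b)^2\,d\lambda\qquad(x\in B_X).
\end{equation}
Given $x\in B_X$, write
\[
w=x-b,\qquad u=h[w]_\tau,\qquad v=w-u .
\]
Then $|u|,|v|\leq|w|$ and $b+v\in B_X$. Use \eqref{eq:lift} at $b+v$, with $y=\psi(b+v)\one_{K\setminus K_1}$. The function $\psi(b)-y$ vanishes on $K_1$. On $K_2$ it vanishes unless $|w|>\tau$, so its modulus is at most $\tau^{-2}w^2$. On $K_3$ it differs from $bv/\psi(b)$ by at most $3\theta^{-3}w^2$, by \eqref{eq:psi}. Hence
\begin{equation}\label{eq:large}
\widetilde P(b+v)-\widetilde P(b)\leq\nu_3(v)+3\theta^{-3}\int w^2\,d|\nu_2| ,
\end{equation}
where $\nu_3=\one_{K_3}b\,\psi(b)^{-1}\nu_2-\nu_1$ has norm at most $C_N\theta^3$.

For $|t|\leq1/\tau$ we have $\|v+tu\|\leq3$, so \eqref{eq:mu} gives $|R(v+tu)|\leq2\int(v^2+\tau^{-2}u^2)\,d\mu$. By Markov's inequality,
\begin{equation}\label{eq:small}
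\begin{aligned}
\widetilde P(x)-\widetilde P(b+v)&=DP(a)u+R(v+u)-R(v)\\
&\leq DP(a)u+2N^2\int w^2(\tau+\tau^{-1}\one_U)\,d\mu .
\end{aligned}
\end{equation}
Add \eqref{eq:large} and \eqref{eq:small}, and use $v=w-u$ and $|u-hw|\leq\tau^{-1}w^2\one_U$. We get \eqref{eq:majorant} with
\begin{align*}
\nu&=\nu_3+h\,(DP(a)-\nu_3),\\
\lambda&=3\theta^{-3}|\nu_2|+2N^2(\tau+\tau^{-1}\one_U)\mu+\tau^{-1}\one_U(\mu+|\nu_3|).
\end{align*}
These measures do not depend on $x$. Their norms are at most $C_N\tau$, since $\theta\leq\tau$ and $\mu(U)\leq C_N\tau^2$.

\smallskip
\noindent\underline{Step 3}: \emph{Homogenization.} Let
\[
E(x)=\widetilde P(x)-P(x)-\nu(x-b)-\int(x-b)^2\,d\lambda .
\]
By \eqref{eq:majorant}, $P+E$ attains its maximum over $B_X$ at $b$, with value $P(a)$. The homogeneous parts $E_0,\dots,E_N$ of $E$ satisfy $e:=\sum_j\|E_j\|\leq C_N\tau$. Choose $\varphi\in S_{X^*}$ with $\varphi(b)=1$, and put
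\[
Q=P+\sum_{j=0}^NE_j\varphi^{N-j}+(e+\eta)\varphi^N .
\]
Then $\|Q-P\|\leq C_N\tau$ and $Q(b)=P(a)+e+\eta$. If $x\in B_X$ and $s=\varphi(x)\geq0$, then
\[
Q(x)\leq(P+E)(x)+e(1-s^N)+(e+\eta)s^N\leq Q(b),\qquad -Q(x)\leq1+e\leq Q(b).
\]
Since $|Q(-x)|=|Q(x)|$, we conclude that $Q(b)=\|Q\|$.

\smallskip
If $L$ is not compact, let $K$ be its one-point compactification. Let $(e_\alpha)$ be an approximate identity in $B_{C_0(L)}$, and extend $P$ to $C(K)$ by $x\mapsto\lim_\alpha P(e_\alpha x)$, along an ultrafilter containing the tails. The extension is $N$-homogeneous and has norm one. The function $b$ constructed above vanishes at infinity, so the restriction of $Q$ to $C_0(L)$ has the required properties.
\end{proof}

\section{Forms that cannot be approximated by norm-attaining ones}\label{sec:negative}

We complete the proof of Theorem~\ref{B} with the following result.

\begin{theorem}\label{thm:negative}
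Let $L$ be metrizable, locally compact and not scattered, and let $N\geq3$.
\begin{enumerate}[label=(\alph*)]
\item If $L$ is not compact, the norm-attaining $N$-linear forms on real or complex $C_0(L)$ are not dense. In the complex case, the norm-attaining $N$-homogeneous polynomials are not dense either.
\item If $L$ is compact and not totally disconnected, the norm-attaining $N$-linear forms on real $C(L)$ are not dense.
\end{enumerate}
\end{theorem}

As in Lindenstrauss's examples \cite{Lindenstrauss}, we exploit flat directions of the ball at a norming point. Three variables are enough to place a whole sequence of the matrices of Lemma~\ref{lem:matrix} inside one bounded form, without making them small. The next lemma takes over the role of Lemma~\ref{lem:face}.

\begin{lemma}\label{lem:flat}
Let $Z=C_0(L')$ and $x\in B_Z$. Let $(g_j)$ and $(h_\omega)$ be two finite families in $Z$, each consisting of disjoint functions with values in $[0,1]$. For an $N$-homogeneous polynomial $Q$ on $Z$, define
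\[
R(Q)_{j\omega}=\tfrac12D^3Q(x)(g_j,xh_\omega,xh_\omega).
\]
\begin{enumerate}[label=(\alph*)]
\item We have $\|R(Q)\|_\square\leq C_N\|Q\|$.
\item Suppose that $Q$ attains its norm at $x$, and that $|x|\leq1/2$ wherever some $g_j$ is nonzero. In the real case, suppose also that $Q$ is affine on every translate of $\operatorname{span}\{g_j\}$. Then $\sum_{j,\omega}|R(Q)_{j\omega}|\leq C_N\|Q\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by applying Facts~\ref{fact:derivatives} and~\ref{fact:diagonal} to the bilinear forms $D^3Q(x)(\sum_js_jg_j,\cdot,\cdot)$. For (b), put
\[
d_\omega=\sum_{r=1}^N\frac1{r!}\big|D^rQ(x)(xh_\omega,\dots,xh_\omega)\big| .
\]
The same two facts give $\sum_\omega d_\omega\leq C_N\|Q\|$.

Fix $\omega$, let $g=\sum_js_jg_j$ with scalars $|s_j|\leq1$, and put $x_t=x-txh_\omega$ for $0\leq t\leq1$. The function $f(\zeta)=Q(x_t+\zeta g/2)$ is bounded by $\|Q\|$ for $|\zeta|\leq1$. Hence $|f'(0)|\leq2(\|Q\|-|f(0)|)$, by the Schwarz--Pick lemma in the complex case and because $f$ is affine in the real case. Since $\|Q\|=|Q(x)|$,
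\[
|DQ(x_t)g|\leq4|Q(x)-Q(x_t)|\leq4d_\omega\qquad(0\leq t\leq1).
\]
The function $t\mapsto DQ(x_t)g$ is a polynomial of degree less than $N$. By Markov's inequality, its second derivative at $0$, which is $2\sum_js_jR(Q)_{j\omega}$, has modulus at most $C_Nd_\omega$. Maximize over $(s_j)$ and sum over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
For $k\geq1$, let $\Omega_k,\sigma_k,m_k,W_k,M_k$ be given by Lemma~\ref{lem:matrix} with $\delta=2^{-k}$. As $L$ is metrizable and not scattered, it contains a Cantor set $\Delta$. We identify $\Delta$ with $\prod_k\Omega_k$ and give it the measure $\sigma=\bigotimes_k\sigma_k$.

\smallskip
\noindent\underline{Step 1}: \emph{The form.} For $y\in C_0(L)$, let $E_ky$ be the conditional expectation of $y|_\Delta$ given the $k$-th coordinate, regarded as a function on $\Omega_k$. Put $E_k^\circ y=E_ky-\sigma(y)\one$. Continuous functions on $\Delta$ are uniform limits of functions of finitely many coordinates, so
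\begin{equation}\label{eq:conditional}
\|E_k^\circ y\|_\infty\to0\qquad(k\to\infty).
\end{equation}
By orthogonality, $\sum_k\|E_k^\circ y\|_{L_2(\sigma_k)}^2\leq\|y\|^2$. Define
\[
V_k(y,z)=W_k(E_k^\circ y\cdot E_k^\circ z)\in\ell_1^{m_k}.
\]
Apply Lemma~\ref{lem:matrix}(a) to real and imaginary parts, and then the Cauchy--Schwarz inequality. For $y,z$ in the unit ball, we get
\begin{equation}\label{eq:summable}
\sum_k\|V_k(y,z)\|\leq2\Big(1+4\sum_k2^{-k}\Big)=10 .
\end{equation}

We choose distinct points $p,q\in L$ and pairwise disjoint sets $J_k\subseteq L\setminus\{p,q\}$ with $|J_k|=m_k$. In case (a), take all of them in an infinite closed discrete set which does not meet $\Delta$. In case (b), take them in a nontrivial continuum $\Gamma\subseteq L$, so that every nonempty relatively open subset of $\Gamma$ contains infinitely many $J_k$. This is possible because $\Gamma$ has a countable base and no isolated points. Let $\varphi(x)=(x(p)-x(q))/2$. In both cases,
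\begin{equation}\label{eq:blocks}
\|x\|\leq1,\ |\varphi(x)|>\tfrac12\quad\Longrightarrow\quad J_k\subseteq\{|x|<\tfrac12\}\text{ for infinitely many }k .
\end{equation}
Indeed, in case (a) the function $x$ vanishes at infinity. In case (b) it has opposite signs at $p$ and $q$, so it has a zero in $\Gamma$.

Identify $J_k$ with $\{1,\dots,m_k\}$, and define
\begin{gather*}
A(x,y,z)=100\,\varphi(x)\sigma(y)\sigma(z)+\sum_k\sum_{j\in J_k}x(j)\,V_k(y,z)_j,\\
P(x_1,\dots,x_N)=A(x_1,x_2,x_3)\prod_{i>3}x_i(p).
\end{gather*}
In the multilinear case, we regard $P$ and the other $N$-linear forms as polynomials on the $\ell_\infty$-sum $Z=C_0(L)^N$. In the polynomial case, we take $Z=C_0(L)$ and set $x_1=\dots=x_N=x$ in the formula for $P$. By \eqref{eq:summable}, $90\leq\|P\|\leq110$ in both cases.

\smallskip
\noindent\underline{Step 2}: \emph{Recovering the matrices at a norming point.} Let $Q$ be an $N$-linear form, or respectively an $N$-homogeneous polynomial, with $\|Q-P\|\leq1$. Suppose that $Q$ attains its norm at $x\in B_Z$. Then $|P(x)|\geq88$. By \eqref{eq:summable}, the numbers $\varphi(x_1)$ and
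\[
c=\sigma(x_2)\sigma(x_3)\prod_{i>3}x_i(p)
\]
both have modulus at least $3/4$. From now on, $k$ ranges over the infinite set of indices given by \eqref{eq:blocks} for $x_1$.

For each such $k$, choose disjoint functions $h_\omega\in C_0(L)$, $\omega\in\Omega_k$, with values in $[0,1]$, such that $h_\omega=1$ at the points of $\Delta$ whose $k$-th coordinate is $\omega$. Choose also disjoint functions $g_j\in C_0(L)$, $j\in J_k$, supported in $\{|x_1|<1/2\}$, with $0\leq g_j\leq1=g_j(j)$.

In the multilinear case, regard $g_j$ and $h_\omega$ as the elements $(g_j,0,\dots,0)$ and $(0,h_\omega,h_\omega,0,\dots,0)$ of $Z$. In the polynomial case, require that $g_j$ vanish on $\Delta\cup\{p\}$ and that $h_\omega$ vanish on the closed set $\{p,q\}\cup\bigcup_lJ_l$. Let $R_k(\cdot)$ be the corresponding matrix from Lemma~\ref{lem:flat}. Its $(j,\omega)$ entry at $P$ is the coefficient of $st^2$ in $P(x+sg_j+txh_\omega)$, so in both cases
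\begin{equation}\label{eq:entry}
R_k(P)_{j\omega}=A(g_j,x_2h_\omega,x_3h_\omega)\prod_{i>3}x_i(p).
\end{equation}

We have $E_k^\circ(yh_\omega)=(E_ky)(\omega)\,(\one_{\{\omega\}}-|\Omega_k|^{-1}\one)$ for every $y$. Since $W_k\one=0$,
\begin{equation}\label{eq:atom}
V_k(x_2h_\omega,x_3h_\omega)_j=\Big(1-\frac2{|\Omega_k|}\Big)(E_kx_2)(\omega)\,(E_kx_3)(\omega)\,(W_k)_{j\omega}.
\end{equation}
This number is the mass at $j$ of the measure $A(\cdot,x_2h_\omega,x_3h_\omega)$. By regularity, we may shrink the supports of the $g_j$ so that the sum, over $j$ and $\omega$, of the distances between $A(g_j,x_2h_\omega,x_3h_\omega)$ and \eqref{eq:atom} is at most $2^{-k}$. Now $\|W_k\|_\square\leq2$ and $|\Omega_k|\to\infty$. Thus \eqref{eq:conditional}, \eqref{eq:entry} and \eqref{eq:atom} give
\begin{equation}\label{eq:recover}
\|R_k(P)-cW_k\|_\square\to0 .
\end{equation}

\smallskip
\noindent\underline{Step 3}: \emph{The distance estimate.} Lemma~\ref{lem:flat}(b) applies to $Q$; in the real case, $Q$ is linear in its first variable. Since the entries of $M_k$ have modulus at most $2^{-k}$, we get $\langle R_k(Q),M_k\rangle\to0$. By Lemma~\ref{lem:matrix}(c), \eqref{eq:recover}, Fact~\ref{fact:grothendieck} and Lemma~\ref{lem:flat}(a),
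\[
\frac34\leq\liminf_k|\langle R_k(P),M_k\rangle|=\liminf_k|\langle R_k(P-Q),M_k\rangle|\leq C_N\|P-Q\| .
\]
Hence $P$ has positive distance from the norm-attaining forms, or respectively polynomials.
\end{proof}

\begin{remark}
The restriction $N\geq3$ is necessary. For bilinear forms this is the theorem of \cite{ACKP}. For a complex $2$-homogeneous polynomial $P$ on $C_0(L)$, Grothendieck's factorization theorem \cite{Pisier} shows that $P$ is continuous for the norm of $L_2(\mu)$, for some finite measure $\mu$ on $L$. Thus $P$ is a norm limit of polynomials $x\mapsto P(ex)$, where $e$ is a cutoff function with compact support $K$. These factor through the restriction map to $C(K)$, which sends ball onto ball, and Corollary~\ref{cor:dense} applies.
\end{remark}

\begin{remark}
Metrizability was used only to choose $\Delta$ and the sets $J_k$. We do not know a characterization like Theorem~\ref{B} for arbitrary locally compact spaces.
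\end{remark}

\end{document}
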